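\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\fA{\mathfrak A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cJ{\mathcal J}
\newcommand\cP{\mathcal P}
\newcommand\cBf{\mathcal B_{\mathrm f}}
\newcommand\cSI{\mathcal S_{\mathrm I}}
\newcommand\cSeq{\mathcal S_{\mathrm{eq}}}
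\newcommand\cSwg{\mathcal S_{\mathrm{wg}}}
\newcommand\e{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\dd{\mathrm d}
\newcommand\Llim{\lim_{\{\Lambda\}}}
\newcommand\WG{\ensuremath{(\mathbf{WG}_t)}}
\newcommand\SE{\ensuremath{(\mathbf{SE}_t)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Sharp Time Scale for Conservation of Specific\\ Relative Entropy in Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
We determine how long a finite-range quantum spin dynamics on $\ZZ^d$ is
guaranteed to preserve the weak Gibbs property of a high-temperature
equilibrium state, and the specific relative entropy with respect to this
state. For $d\geq2$, both were known to persist for a time that stays bounded
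as the inverse temperature $\beta$ tends to zero. We show that they persist up
to times of order $\beta^{-1/(d-1)}$, and that this order is optimal. In every
dimension $d\geq2$ we construct a nearest-neighbor dynamics under which
product states of arbitrarily high temperature lose both properties for all
$|t|\geq C\beta^{-1/(d-1)}$. This disproves the conjecture of Jak\v si\'c,
Pillet and Szczepanek that the specific relative entropy is always conserved.
At high temperature we also obtain both properties for all times in dimension
one, and up to times of order $\log(1/\beta)$ for dynamics of infinite range.}

\tableofcontents

\section{Introduction}

This paper answers a question left open in~\cite{JPS26b}, where finite-time
conservation laws are proved for use in the theory of approach to equilibrium
of~\cite{JPT24,JPS26a}. Our notation follows these works and is recalled in
Section~\ref{sec:setup}.

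Let $\omega$ be an equilibrium state of an interaction $\Psi$, let the system
evolve under a second interaction $\Phi$, and write
$\nu_t=\nu\circ\tau_\Phi^t$ for any state $\nu$. Two properties of the time
$t$ are at issue.
\begin{description}
\item[\WG\ Preservation of weak Gibbsianity.] The state $\omega_t$ is weak
Gibbs for the Hamiltonians
\[
H_\Lambda(\Psi|\Phi,t)=\e^{-\ii tH_\Lambda(\Phi)}H_\Lambda(\Psi)\e^{\ii tH_\Lambda(\Phi)}.
\]
\item[\SE\ Conservation of specific relative entropy.] For every
translation-invariant state $\nu$, the specific relative entropy
$s(\nu_t|\omega_t)$ exists and equals $s(\nu|\omega)$.
\end{description}
Conjecture~\textbf{(SE)} of~\cite{JPS26a} asserts that \SE\ holds at all times,
for all summable interactions that generate a dynamics. For finite-range
$\Phi$, Jak\v si\'c, Pillet and
Szczepanek~\cite[Theorems~3.6 and~3.7]{JPS26b} prove both properties for small
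$|t|$ when $\|\Psi\|_r<r$, and for all $t$ when $d=1$ and $\Psi$ has finite
range. Szczepanek~\cite[Theorem~1.8]{Szc26} extends the short-time result to
$\Phi\in\cB^r$. These short-time proofs expand the dynamics in powers of $t$,
and the time interval they cover stays bounded as $\|\Psi\|_r\to0$. On the
static side, Pettinari~\cite{Pet26} and Wesle~\cite{Wes26} have shown that an
equilibrium state outside the high-temperature regime need not be weak Gibbs,
and the example of~\cite{Wes26} is not even regular. These examples do not
address conservation under a dynamics.

Replace $\Psi\in\cB^r$ by $\beta\Psi$ with $\beta$ small. Our results are the
following.
\begin{description}
\item[(1)] For finite-range $\Phi$, both properties hold for
$|t|\leq c\beta^{-1/(d-1)}$ if $d\geq2$, and for all $t$ if $d=1$.
\item[(2)] For arbitrary $\Phi\in\cB^r$, both hold for $|t|\leq c\log(1/\beta)$.
\item[(3)] The time scale in~(1) cannot be improved. For each $d\geq2$ there
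are a nearest-neighbor $\Phi$ and a one-body $\Psi$ for which both properties
fail whenever $|t|\geq C\beta^{-1/(d-1)}$. In particular,
Conjecture~\textbf{(SE)} is false.
\end{description}

The exponent has a simple heuristic explanation. Divide a large cube into
cells of side $|t|$. A signal from the boundary can reach all the cells within
time $|t|$ along a thin branching network, at a cost of $\e^{-C|t|}$ per cell
in probability. It can then fill each cell at ordinary speed, which changes the
Boltzmann weight by $\e^{c\beta|t|^d}$ per cell. The boundary thus has an
effect of volume order once $\beta|t|^{d-1}$ is large.

The proofs of~(1) and~(2) use the unitary cocycle that couples a cube to its
complement, in place of the transported surface energies of~\cite{JPS26b}.
For~(1) we need a Lieb--Robinson bound whose tail is exponential in the volume.
Bounds of this kind, with the rate $|t|^{1-d}$, are due to McDonough, Yin, Lucas
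and Zhang~\cite{MYLZ25}. We prove the version we need by a block decomposition
in the spirit of~\cite{HHKL18}. For~(2) we adapt Kuwahara's approximation of
evolved observables by few-body operators~\cite{Kuw16}.

The use of branching trees in~(3) goes back to Bouch~\cite{Bou15} and also
underlies~\cite{Pet26,Wes26}. From~\cite{Wes26} we take the idea of testing
with an empty configuration which the conservation laws single out. Those
constructions concern imaginary time. In real time the amplitudes oscillate,
and the main task is to exclude cancellations over long times. A loss of
Gibbsianity at a finite time is known for classical stochastic
dynamics~\cite{EFHR02}; here it occurs under a unitary evolution, starting from
a product state.

Section~\ref{sec:setup} fixes the notation and lists the known facts on which
we rely. The theorems are formulated in Section~\ref{sec:main} and proved in
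Section~\ref{sec:proofs}.

\section{Setup}
\label{sec:setup}

The lattice $\ZZ^d$ carries the norm $|x|=\sum_i|x_i|$, its unit vectors are
$e_1,\dots,e_d$, and $\cF$ is the set of its finite subsets. Each site carries
a copy of a finite-dimensional Hilbert space $\cH$. We write $\fA_X$ for the
algebra of observables in $X$, $\fA$ for the quasi-local algebra, and $\cSI$
for its translation-invariant states. The letter $\Lambda$ denotes a cube, and
$\Llim$ is the limit along cubes centered at the origin. The density matrix of
a state $\nu$ on $\fA_\Lambda$ is $\nu_\Lambda$. With $S(\cdot)$ the von Neumann
entropy and $S(\cdot|\cdot)$ the relative entropy,
\[
s(\nu)=\Llim\frac{S(\nu_\Lambda)}{|\Lambda|},\qquad
s(\nu|\omega)=\Llim\frac{S(\nu_\Lambda|\omega_\Lambda)}{|\Lambda|}
\]
for $\nu,\omega\in\cSI$. The first limit always exists, while the second one
need not.

\subsection{Interactions}

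An interaction is a translation-invariant family of self-adjoint operators
$\Phi(X)\in\fA_X$, $X\in\cF$, with $\Phi(\emptyset)=0$. Its range is the
supremum of the diameters of the sets $X$ with $\Phi(X)\neq0$, and $\cBf$
consists of the interactions of finite range. The spaces $\cB_{\mathrm b}$,
$\cB_{\mathrm s}$ and $\cB^r$, $r>0$, are defined by the norms
\[
\|\Phi\|_{\mathrm b}=\sum_{X\ni0}\frac{\|\Phi(X)\|}{|X|},\qquad
\|\Phi\|_{\mathrm s}=\sum_{X\ni0}\|\Phi(X)\|,\qquad
\|\Phi\|_r=\sum_{X\ni0}\e^{r(|X|-1)}\|\Phi(X)\|.
\]
For $\Gamma\in\cF$ we set $H_\Gamma(\Phi)=\sum_{X\subset\Gamma}\Phi(X)$ and
$\tau^t_{\Phi,\Gamma}(A)=\e^{\ii tH_\Gamma(\Phi)}A\e^{-\ii tH_\Gamma(\Phi)}$.
The specific energy and the pressure of $\Phi\in\cB_{\mathrm b}$ are
\[
E(\Phi)=\sum_{X\ni0}\frac{\Phi(X)}{|X|},\qquad
P(\Phi)=\Llim\frac1{|\Lambda|}\log\tr\e^{-H_\Lambda(\Phi)},
\]
and $\cSeq(\Phi)$ is the set of $\omega\in\cSI$ with
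$s(\omega)=\omega(E(\Phi))+P(\Phi)$. We use the following known results.

\begin{description}
\item[(F1)] Let $\Phi\in\cB^r$. As $\Gamma$ runs through $\cF$ ordered by
inclusion, $\tau^t_{\Phi,\Gamma}(A)$ converges in norm, locally uniformly in
$t$, and the limits define a $C^*$-dynamics $\tau_\Phi$. Every state in
$\cSeq(\Phi)$ is $(\tau_\Phi,1)$-KMS~\cite[Theorems~6.2.4 and~6.2.42]{BR81}.
For all $\nu\in\cSI$ and $t\in\RR$ one has
$s(\nu\circ\tau_\Phi^t)=s(\nu)$; see~\cite{LR68} and~\cite[Theorem~2.8]{JPT24}.

\item[(F2)] (Ruelle's bound, \cite[Theorem~2.3]{JPT24}.) If $\Psi\in\cB^\rho$
and $A\in\fA_X$ with $X\in\cF$, then $z\mapsto\tau^z_\Psi(A)$ extends
analytically from $\RR$ to the strip $2\|\Psi\|_\rho|\im z|<\rho$, where
\[
\|\tau_\Psi^z(A)\|\leq\frac{\rho\,\e^{\rho|X|}}{\rho-2\|\Psi\|_\rho|\im z|}\,\|A\|.
\]

\item[(F3)] (Lieb--Robinson bound, \cite[Theorem~3.4]{NSY19}.) Let $\Phi$ have
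range at most $R$ and $\|\Phi\|_{\mathrm s}\leq1$. For every $\mu>0$ there is
$v=v(d,R,\mu)$ such that
\[
\|\tau^t_{\Phi,\Gamma}(A)-\tau^t_{\Phi,Y}(A)\|
\leq|X|\,\|A\|\,\e^{v(1+|t|)-\mu\dist(X,\Gamma\setminus Y)}
\]
for $X\subset Y\subset\Gamma\in\cF$ and $A\in\fA_X$. The same bound holds after
deleting any set of terms from $\Phi$.
\end{description}

\subsection{Local Hamiltonians}

Let $H=(H_X)_{X\in\cF}$ be a translation-covariant family of self-adjoint
operators $H_X\in\fA_X$, and set
$\omega_{H,\Lambda}=\e^{-H_\Lambda}/\tr\e^{-H_\Lambda}$. A state
$\omega\in\cSI$ is \emph{weak Gibbs} for $H$, written $\omega\in\cSwg(H)$, if
\[
\e^{-c_\Lambda}\omega_{H,\Lambda}\leq\omega_\Lambda\leq\e^{c_\Lambda}\omega_{H,\Lambda}
\qquad\text{with}\qquad c_\Lambda=o(|\Lambda|).
\]
The pressure $P_H$ is defined as for interactions. An observable $E_H\in\fA$ is
a specific energy of $H$ if $\Llim\nu(H_\Lambda)/|\Lambda|=\nu(E_H)$ for all
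$\nu\in\cSI$. The pair $(\omega,H)$ is \emph{regular} if $P_H$ and $E_H$ exist
and, for every $\nu\in\cSI$, the limit $s(\nu|\omega)$ exists and
\begin{equation}\label{eq:regular}
s(\nu|\omega)=-s(\nu)+\nu(E_H)+P_H.
\end{equation}
Since the logarithm is operator monotone, $\omega\in\cSwg(H)$ implies that
$(\omega,H)$ is regular whenever $P_H$ and $E_H$ exist. We write $\cSwg(\Psi)$
when $H$ is the family of local Hamiltonians of $\Psi$.

\begin{description}
\item[(F4)] If $\|\Psi\|_r<r$, then $\cSwg(\Psi)=\cSeq(\Psi)$
\cite[Theorem~2.11]{JPT24}.
\end{description}

\section{Main results}
\label{sec:main}

\subsection{Preservation of weak Gibbsianity and of specific relative entropy}

\begin{theorem}\label{thm:positive}
Let $\|\Psi\|_r<r$ for some $r>0$, and let $\omega\in\cSeq(\Psi)$. Properties
\WG\ and \SE\ hold in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
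\item $d\geq2$, $\Phi$ has finite range $R$, and
\[
\|\Psi\|_r\,\bigl(1+\|\Phi\|_{\mathrm s}|t|\bigr)^{d-1}\leq c,
\]
where $c>0$ depends only on $d$ and $R$.
\item $d=1$, $\Phi\in\cBf$, and $t\in\RR$ is arbitrary.
\item $d\geq1$, $\Phi\in\cB^r$, and $\|\Psi\|_r\,\e^{C\|\Phi\|_r|t|}\leq c$,
where $c,C>0$ depend only on $r$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proofpos}. Parts~(i) and~(iii) have content
when $\|\Psi\|_r$ is small; for the remaining $\Psi$ with $\|\Psi\|_r<r$ one has
the short-time results of~\cite{JPS26b,Szc26}. In Part~(ii), $\Psi$ may have
infinite range.

\subsection{Failure of the conservation law}

\begin{theorem}\label{thm:negative}
Let $d\geq2$. There exist a single-spin space $\cH$, a nearest-neighbor
interaction $\Phi$, a one-body interaction $\Psi$, a $\tau_\Phi$-invariant state
$\nu\in\cSI$, and a constant $C$ with the following property. Let $\beta>0$,
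let $\omega$ be the product state in $\cSeq(\beta\Psi)$, and let
\[
|t|\geq C\max\{1,\beta^{-1/(d-1)}\}.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item The specific relative entropy is not conserved:
\[
\limsup_{\{\Lambda\}}\frac1{|\Lambda|}S\bigl((\nu_t)_\Lambda|(\omega_t)_\Lambda\bigr)<s(\nu|\omega).
\]
\item There is no family $H$ for which $(\omega_t,H)$ is regular. In
particular, $\omega_t$ is weak Gibbs neither for $H(\beta\Psi|\Phi,t)$ nor for
any interaction in $\cB_{\mathrm b}$.
\end{enumerate}
\end{theorem}

The construction is carried out in Section~\ref{sec:proofneg}. If $\nu$ is
allowed to depend on $t$, the gap in Part~(i) is at least $c\beta$, with
$c=c(d)>0$; see~\eqref{eq:gap}.

\subsection{Optimality of the time scale}

For $\Phi\in\cBf$ and $\Psi\in\cB^r$, let $T_{\rm wg}(\beta)$, respectively
$T_{\rm se}(\beta)$, be the infimum of the numbers $|t|$ such that \WG,
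respectively \SE, fails for some $\omega\in\cSeq(\beta\Psi)$. The two theorems,
together with Lemma~\ref{lem:wgse} below, give the following.

\begin{corollary}
Let $d\geq2$. For every $\Phi\in\cBf$ and $\Psi\in\cB^r$ there is $c>0$ such
that, for all small $\beta>0$,
\[
c\beta^{-1/(d-1)}\leq T_{\rm wg}(\beta)\leq T_{\rm se}(\beta).
\]
For the interactions of Theorem~\ref{thm:negative} one also has
$T_{\rm se}(\beta)\leq C\beta^{-1/(d-1)}$ for $\beta\leq1$.
\end{corollary}

\begin{remark}
In Theorem~\ref{thm:negative} the invariant state is $\nu$. If instead the
reference state $\omega$ is invariant and regular, the conservation law holds at
all times for finite-range interactions~\cite[Corollary~3.10]{JPS26b}. The
applications to steady states in~\cite{JPS26a} use an invariant reference state,
and our example does not contradict them.
\end{remark}

\begin{remark}
We do not know whether the logarithmic time scale in
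Theorem~\ref{thm:positive}(iii) is optimal, nor whether the upper limit in
Theorem~\ref{thm:negative}(i) is a limit.
\end{remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:positive}}
\label{sec:proofpos}

\subsubsection{Preliminary results}

Here $\Phi,\Psi\in\cB^r$ and $\omega\in\cSwg(\Psi)\cap\cSeq(\Psi)$. By~(F4),
this covers all three parts of the theorem. The cases $\Phi=0$ and $\Psi=0$ are
trivial and will be excluded. We abbreviate $H(t)=H(\Psi|\Phi,t)$. The first
lemma is the argument of~\cite[Theorem~3.7]{JPS26b}, written for
$\Phi\in\cB^r$.

\begin{lemma}\label{lem:wgse}
The family $H(t)$ has pressure $P(\Psi)$ and specific energy
$\tau_\Phi^{-t}(E(\Psi))$. Moreover, \WG\ implies \SE.
\end{lemma}

\begin{proof}
The pressure is unchanged by unitary conjugation. By translation invariance,
\[
\frac1{|\Lambda|}\bigl\|H_\Lambda(t)-\tau_\Phi^{-t}(H_\Lambda(\Psi))\bigr\|
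\leq\sum_{X\ni0}\frac1{|\Lambda|}\sum_{x\in\Lambda}
\bigl\|(\tau^{-t}_{\Phi,\Lambda-x}-\tau_\Phi^{-t})(\Psi(X))\bigr\|.
\]
For fixed $X$ the average over $x$ is at most $2\|\Psi(X)\|$ and tends to zero
by~(F1). The right-hand side therefore tends to zero, which identifies the
specific energy. If \WG\ holds, then~\eqref{eq:regular} and~(F1) give
\[
s(\nu_t|\omega_t)=-s(\nu_t)+\nu_t(\tau_\Phi^{-t}(E(\Psi)))+P(\Psi)
=-s(\nu)+\nu(E(\Psi))+P(\Psi)=s(\nu|\omega).\qedhere
\]
\end{proof}

For $\theta>0$ and $A\in\fA$, set
\[
|A|_\theta=\sup_{|\im z|<\theta}\|\tau_\Psi^z(A)\|
\]
if the orbit of $A$ extends analytically to this strip, and $|A|_\theta=\infty$
otherwise. This quantity is subadditive and submultiplicative, and
$|A^*|_\theta=|A|_\theta$. By Vitali's theorem,
\begin{equation}\label{eq:lsc}
\|A_n-A\|\to0\quad\Longrightarrow\quad|A|_\theta\leq\liminf_n|A_n|_\theta.
\end{equation}

\begin{proposition}\label{prop:criterion}
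Suppose that, for some $\theta>\frac12$, the numbers
$M(X)=\sup_{|s|\leq|t|}|\tau_\Phi^s(\Phi(X))|_\theta$ satisfy
$\sum_{X\ni0}M(X)<\infty$. Then \WG\ and \SE\ hold.
\end{proposition}

\begin{proof}
Let $W_\Lambda$ and $M_\Lambda$ be the sums of $\Phi(X)$ and of $M(X)$ over the
sets $X$ that meet both $\Lambda$ and its complement. Since $M$ is translation
invariant and summable, $M_\Lambda=o(|\Lambda|)$. Let $V(s)\in\fA$ be the
unitary solution of
\[
\dot V(s)=\ii\,\tau_\Phi^s(W_\Lambda)V(s),\qquad V(0)=1.
\]
By~(F1), $V(s)$ is the norm limit of
$\e^{\ii sH_\Gamma(\Phi)}\e^{-\ii s(H_\Lambda(\Phi)+H_{\Gamma\setminus\Lambda}(\Phi))}$
as $\Gamma\uparrow\ZZ^d$. With $V=V(t)$ we thus have
\begin{equation}\label{eq:cocycle}
\tau_\Phi^t(A)=V\tau^t_{\Phi,\Lambda}(A)V^*,\qquad A\in\fA_\Lambda.
\end{equation}
The unitary $V$ is also the norm limit, as $n\to\infty$, of the ordered products
of the factors $\exp\bigl(\ii\frac tn\tau_\Phi^{kt/n}(W_\Lambda)\bigr)$,
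$1\leq k\leq n$. Hence $|V|_\theta\leq\e^{|t|M_\Lambda}$ by~\eqref{eq:lsc}.

Let $\pi$, $\Omega$ and $J$ be the GNS representation, the cyclic vector and the
modular conjugation of the KMS state $\omega$. Then
$\pi(V^*)\Omega=J\pi(\tau_\Psi^{\ii/2}(V))J\Omega$, and the operator on the
right belongs to $\pi(\fA)'$. For $B\geq0$ it follows that
\[
\omega(VBV^*)=\|\pi(B^{1/2})\pi(V^*)\Omega\|^2\leq|V|_\theta^2\,\omega(B).
\]
Replacing $(V,B)$ by $(V^*,VBV^*)$ gives
$\omega(B)\leq|V|_\theta^2\,\omega(VBV^*)$. By~\eqref{eq:cocycle},
\[
\e^{-2|t|M_\Lambda}\,\tau^{-t}_{\Phi,\Lambda}(\omega_\Lambda)
\leq(\omega_t)_\Lambda\leq
\e^{2|t|M_\Lambda}\,\tau^{-t}_{\Phi,\Lambda}(\omega_\Lambda).
\]
The automorphism $\tau^{-t}_{\Phi,\Lambda}$ maps the local Gibbs state of $\Psi$
to $\omega_{H(t),\Lambda}$. Since $\omega\in\cSwg(\Psi)$, we obtain \WG, and
Lemma~\ref{lem:wgse} gives \SE.
\end{proof}

\subsubsection{Proof of Parts~(i) and~(ii)}

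Let $\Phi$ have range $R$. After rescaling time we may assume
$\|\Phi\|_{\mathrm s}=1$. The next statement is our version of the bound
of~\cite{MYLZ25}.

\begin{proposition}\label{prop:tail}
There is $\kappa=\kappa(d)$ and, for each $m\geq1$, a constant
$C_m=C_m(d,R)\geq1$ such that the following holds. Let $\ell\geq C_m(1+|t|)$ be
an integer, let $X\subset\Gamma\in\cF$ with $\diam X\leq R$, and let
$A\in\fA_X$. Then
\[
\tau^t_{\Phi,\Gamma}(A)=\sum_{n\geq0}\sum_{\alpha}A_{n,\alpha},\qquad
|\supp A_{n,\alpha}|\leq\kappa\ell^d(n+1),\qquad
\sum_\alpha\|A_{n,\alpha}\|\leq\e^{-m\ell n}\|A\|,
\]
where each inner sum is finite.
\end{proposition}

\begin{proof}
We write the evolution as a circuit of block unitaries of bounded depth, times
an evolution whose generator has range $O(\ell)$ and exponentially small terms.
Throughout, $|s|\leq|t|\leq\ell$, and we take $C_m\geq R$.

For $b\in\ZZ^d$ let $Q_b=\ell b+\{0,\dots,\ell-1\}^d$. Let $Q_b^k$ be the union
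of the blocks $Q_{b'}$ with $\max_i|b_i-b_i'|\leq k$, and set
$\fA_b^k=\fA_{Q_b^k\cap\Gamma}$. Assign each term of $H_\Gamma(\Phi)$ to one
block that it meets, and let $h_b$ be the sum of the terms assigned to $Q_b$.
Then $h_b\in\fA_b^1$ and $\|h_b\|\leq\ell^d$. Give $b$ a color
$c(b)\in\{1,\dots,q\}$, $q=5^d$, according to its class modulo $5\ZZ^d$.
Distinct sets $Q_b^2$ of the same color are disjoint. Put
$H_j=\sum_{c(b)\leq j}h_b$, so that $H_0=0$ and $H_q=H_\Gamma(\Phi)$.

For $c(b)=j$, let $g_b(s)\in\fA_b^2$ be the Heisenberg evolution of $h_b$ under
those terms $\Phi(X')$ of $H_{j-1}$ for which $X'\subset Q_b^2$. By~(F3) with
$\mu=m+2$, and for $C_m\geq v$,
\begin{equation}\label{eq:LR}
\|\e^{\ii sH_{j-1}}h_b\e^{-\ii sH_{j-1}}-g_b(s)\|\leq
\varepsilon:=3^d\ell^{2d}\e^{-(m+1)\ell}.
\end{equation}
Let $Y_j(s)$ solve $\ii\dot Y_j=\sum_{c(b)=j}g_b\,Y_j$ with $Y_j(0)=1$. It is a
product of unitaries supported in the disjoint sets $Q_b^2$, so conjugation by
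$Y_j$ or $Y_j^*$ maps each $\fA_b^k$ into $\fA_b^{k+4}$. Set
$U_j=Y_1\cdots Y_j$ and $Z_j(s)=U_j(s)^*\e^{-\ii sH_j}$, with $U_0=1$. Then
$\ii\dot Z_j=G_jZ_j$, where $G_j=U_j^*H_jU_j-\ii U_j^*\dot U_j$. We have $G_0=0$
and
\[
G_j=Y_j^*\Bigl(G_{j-1}+\sum_{c(b)=j}D_b\Bigr)Y_j,\qquad
D_b=U_{j-1}^*h_bU_{j-1}-g_b.
\]
Fix $k=4q+2$ and $\kappa=(4k+1)^d$. The recursion shows that
\[
G_j=\sum_{c(b)\leq j}G_{j,b},\qquad G_{j,b}\in\fA_b^k,\qquad\|G_{j,b}\|=\|D_b\|.
\]
Each $Q_b^k$ has at most $\kappa\ell^d$ sites and meets $\kappa$ of the sets
$Q_{b'}^k$.

Let $\varepsilon_j$ be the supremum of $\|D_b(s)\|$ over $c(b)\leq j$ and
$|s|\leq|t|$, with $\varepsilon_0=0$. For $c(b)=j$ and fixed $s$, the operator
$B=U_{j-1}(s)^*h_bU_{j-1}(s)$ lies in $\fA_b^k$. Therefore
\begin{align*}
\|\e^{\ii sH_{j-1}}h_b\e^{-\ii sH_{j-1}}-B\|
&=\|Z_{j-1}(s)^*BZ_{j-1}(s)-B\|\\
&\leq|t|\sup_{|s'|\leq|t|}\|[G_{j-1}(s'),B]\|
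\leq2\kappa\ell^{d+1}\varepsilon_{j-1}.
\end{align*}
With~\eqref{eq:LR} this gives
$\varepsilon_j\leq\varepsilon+2\kappa\ell^{d+1}\varepsilon_{j-1}$, and so
$\varepsilon_q\leq(1+2\kappa\ell^{d+1})^q\varepsilon$. For $C_m$ large enough we
conclude that
\begin{equation}\label{eq:small}
2\kappa\ell\,\varepsilon_q\leq\e^{-m\ell}.
\end{equation}

Finally, $\tau^t_{\Phi,\Gamma}(A)=Z_q(t)^*A'Z_q(t)$, where
$A'=U_q(t)^*AU_q(t)$ lies in $\fA^k_{b_0}$ for some $b_0$. The term of order $n$
in the Dyson expansion is the sum, over $\alpha=(b_1,\dots,b_n)$, of the
time-ordered integrals $A_{n,\alpha}$ of
\[
\ii^n\,[G_{q,b_n}(s_n),[\cdots[G_{q,b_1}(s_1),A']\cdots]].
\]
This commutator vanishes unless each $Q^k_{b_i}$ meets one of
$Q^k_{b_0},\dots,Q^k_{b_{i-1}}$, which leaves at most $\kappa^nn!$ sequences.
Each $A_{n,\alpha}$ is supported on at most $\kappa\ell^d(n+1)$ sites and has
norm at most $(2\varepsilon_q|t|)^n\|A\|/n!$. The claim now follows
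from~\eqref{eq:small}.
\end{proof}

Set $\rho=\min\{r,2\|\Psi\|_r\}$. Then $\|\Psi\|_\rho\leq\|\Psi\|_r<\rho$, so we
can choose $\theta$ with $\frac12<\theta<\rho/(2\|\Psi\|_\rho)$. By~(F2) there
is $C'$ such that $|B|_\theta\leq C'\e^{\rho|\supp B|}\|B\|$ for all local $B$.
Take $\ell=\lceil C_m(1+|t|)\rceil$. Proposition~\ref{prop:tail} applies with
this $\ell$ at all times $|s|\leq|t|$. Letting $\Gamma\uparrow\ZZ^d$ and
using~\eqref{eq:lsc}, we find
\[
M(X)\leq C'\|\Phi(X)\|\sum_{n\geq0}\e^{\rho\kappa\ell^d(n+1)-m\ell n}.
\]
Thus Proposition~\ref{prop:criterion} applies as soon as
$\rho\kappa\ell^{d-1}<m$. For $d\geq2$ we take $m=1$. Since
$\ell\leq2C_1(1+|t|)$, the condition follows from the hypothesis of Part~(i)
with $c=(4\kappa)^{-1}(2C_1)^{1-d}$. For $d=1$ we take any $m\geq1$ larger than
$\rho\kappa$, and there is no restriction on $t$.\qed

\subsubsection{Proof of Part~(iii)}

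Fix $\Gamma\in\cF$, and let $\cP_q$ be the linear span of the algebras $\fA_X$
with $X\subset\Gamma$ and $|X|\leq q$. All constants below are independent of
$\Gamma$. Put $\gamma=2\max_{k\geq1}k\e^{-r(k-1)/2}$.

\begin{lemma}\label{lem:degree}
Let $\Theta\in\cB^r$, $0<a\leq r/4$, and let $z\in\CC$ satisfy
$2\gamma\|\Theta\|_r|z|\leq a$. For $A\in\cP_q$ one has
\[
\tau^z_{\Theta,\Gamma}(A)=\sum_{m\geq0}A_m,\qquad A_m\in\cP_{q+m},\qquad
\sum_{m\geq0}\e^{am}\|A_m\|\leq2\e^{aq}\|A\|.
\]
\end{lemma}

\begin{proof}
Let $\delta_k=\sum_{X\subset\Gamma,|X|=k}\ii[\Theta(X),\,\cdot\,]$ and
$w_k=\sum_{X\ni0,|X|=k}\|\Theta(X)\|$. Then $\delta_k\cP_q\subset\cP_{q+k-1}$.
We first prove the following form of~\cite[Theorem~2.1]{Kuw16}:
\begin{equation}\label{eq:bernstein}
\|\delta_k(A)\|\leq2kw_kq\|A\|,\qquad A\in\cP_q.
\end{equation}
Give each $X\subset\Gamma$ with $|X|=k$ and $\Theta(X)\neq0$ an independent
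exponential clock of rate $\|\Theta(X)\|$. Select $X$ if its clock rings first
among those of the sets meeting $X$. The selected sets are disjoint, and $X$ is
selected with probability $p_X\geq\|\Theta(X)\|/(kw_k)$. The random operator
$G=\sum_{X\text{ selected}}\Theta(X)/p_X$ satisfies
$\EE\,\ii[G,A]=\delta_k(A)$, and each of its terms has norm at most $kw_k$. A
set of at most $q$ sites meets at most $q$ selected sets. Hence
$s\mapsto\e^{\ii sG}A\e^{-\ii sG}$ is a finite sum of exponentials with
frequencies in $[-2kw_kq,2kw_kq]$. Its norm on $\RR$ is $\|A\|$, so Bernstein's
inequality gives $\|[G,A]\|\leq2kw_kq\|A\|$. Averaging
yields~\eqref{eq:bernstein}.

Let $m=\sum_i(k_i-1)$. The operator $\delta_{k_n}\cdots\delta_{k_1}(A)$ lies in
$\cP_{q+m}$, and its norm is at most
\[
(q+m)^n\|A\|\prod_i2k_iw_{k_i}\leq n!\,a^{-n}\e^{a(q+m)}\|A\|\prod_i2k_iw_{k_i}.
\]
Group the terms of the Taylor series of $\tau^z_{\Theta,\Gamma}(A)$ according to
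$m$. Since $\sum_k2kw_k\e^{2a(k-1)}\leq\gamma\|\Theta\|_r$, the sum
$\sum_m\e^{am}\|A_m\|$ is at most
$\e^{aq}\|A\|\sum_{n\geq0}(\gamma\|\Theta\|_r|z|/a)^n\leq2\e^{aq}\|A\|$.
\end{proof}

Set $a=r/4$, $s_0=a/(2\gamma\|\Phi\|_r)$, $n=\lfloor|t|/s_0\rfloor+1$ and
$\rho=2\gamma\|\Psi\|_r$. With $c=r/(48\gamma)$ and $C=8\gamma r^{-1}\log3$, the
hypothesis of Part~(iii) implies
\begin{equation}\label{eq:rho}
3^n\rho\leq a/2.
\end{equation}
Apply Lemma~\ref{lem:degree} to $\Psi$, with $\rho$ in place of $a$, in volumes
increasing to $\ZZ^d$. Real-time evolutions are isometric, so the bound for
$|z|\leq1$ extends to $|\im z|\leq1$. By Vitali's theorem,
\begin{equation}\label{eq:Pq}
|B|_1\leq2\e^{\rho q}\|B\|,\qquad B\in\cP_q.
\end{equation}

Next, let $d_q(A)$ be the distance from $A\in\fA_\Gamma$ to $\cP_q$. It is
attained at some $B$ with $\|B\|\leq2\|A\|$. Apply Lemma~\ref{lem:degree} to
$\Phi$ and $B$, and drop the terms with $m>2q$. This gives
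\[
d_{3q}(\tau^s_{\Phi,\Gamma}(A))\leq d_q(A)+4\e^{-aq}\|A\|,\qquad|s|\leq s_0.
\]
Let $A=\Phi(X)$ with $X\subset\Gamma$, and let $|s|\leq|t|$. After $n$
iterations we obtain, for each $q\geq|X|$, an operator $B_q\in\cP_{3^nq}$ with
\[
\|\tau^s_{\Phi,\Gamma}(A)-B_q\|\leq4n\e^{-aq}\|A\|,\qquad\|B_q\|\leq2\|A\|.
\]
Write $\tau^s_{\Phi,\Gamma}(A)=B_{|X|}+\sum_{q\geq|X|}(B_{q+1}-B_q)$.
By~\eqref{eq:rho}, \eqref{eq:Pq} and~\eqref{eq:lsc}, the numbers $M(X)$ defined
with $\theta=1$ satisfy
\[
M(X)\leq\Bigl(4\e^{a|X|/2}+16n\sum_{q\geq1}\e^{a(1-q)/2}\Bigr)\|\Phi(X)\|.
\]
This is summable over $X\ni0$ because $\Phi\in\cB^r$, and
Proposition~\ref{prop:criterion} applies.\qed

\subsection{Proof of Theorem~\ref{thm:negative}}
\label{sec:proofneg}

In the model below, conserved labels describe a forest, and particles grow along
this forest from its roots. The test states contain neither particles nor roots,
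so they do not evolve. A root placed just outside a cube, however, can start a
growth that fills a positive fraction of the cube. We bound the amplitude of
this event from below.

\subsubsection{The model}

A \emph{vertex} is a pair $v=(x,i)\in\ZZ^d\times\{1,\dots,2d\}$; we call $x$ its
site and $i$ its layer. Two distinct vertices are adjacent, $v\sim w$, if their
sites are equal or nearest neighbors. Each vertex $v$ carries the following
variables, all located at its site:
\begin{itemize}
\item a \emph{label} $\xi_v$, which is $\mathsf{off}$, $\mathsf{root}$, or one of
the vertices adjacent to $v$;
\item an \emph{occupation bit} $n_v\in\{0,1\}$;
\item a \emph{memory bit} $n_{vw}\in\{0,1\}$ for each $w\sim v$.
\end{itemize}
The space $\cH$ has an orthonormal basis indexed by the values of the variables
at one site. We regard the variables as multiplication operators, and write
$\sigma_v^+$ and $\sigma^+_{vw}$ for the operators $|1\rangle\langle0|$ on the
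corresponding bits. Set
\begin{equation}\label{eq:u}
u_v=\Bigl(\mathbf 1[\xi_v=\mathsf{root}]+\sum_{p\sim v}\mathbf 1[\xi_v=p]\,n_p\,\sigma^+_{pv}\Bigr)
\,\sigma_v^+\prod_{w\sim v}(1-n_{vw}).
\end{equation}
The interaction $\Phi$ is given by the formal Hamiltonian
$\sum_v\ii(u_v^*-u_v)$, each summand in~\eqref{eq:u} being assigned to the site
or bond on which it acts. It is translation invariant and nearest-neighbor, and
all its terms commute with the labels.

The second interaction is $\Psi(\{x\})=-\sum_in_{(x,i)}$. The product state
$\omega\in\cSeq(\beta\Psi)$ has local density matrices proportional to
$\e^{\beta N}$, where $N=\sum_vn_v$. All single-site basis vectors with
vanishing bits have the same probability under $\omega$, which we denote by
$p_0$.

Let $F$ be a finite rooted forest whose edges join adjacent vertices. It
determines labels: the label of a vertex of $F$ is its parent, or
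$\mathsf{root}$ if it has none, and all other vertices are $\mathsf{off}$. An
\emph{ideal} is a subset $I\subset F$ that contains the parents of its elements.
Let $|I\rangle$ be the configuration of bits in which $n_v=1$ exactly when
$v\in I$, and $n_{pv}=1$ exactly when $v\in I$ and $p$ is its parent. Denote by
$\cH_F$ the span of these vectors.

With the labels of $F$, the operator $u_v$, $v\in F$, adds $v$ to $I$ if
$v\notin I$ and the result is an ideal, and annihilates $|I\rangle$ otherwise.
Likewise, $u_v^*$ removes $v$ if $v\in I$ and the result is an ideal. Hence
$\cH_F$ is invariant under
\[
K_F=\sum_{v\in F}(u_v-u_v^*),
\]
which is $\ii$ times the Hamiltonian. The unit vector
\[
\psi_F(s)=\e^{sK_F}|\emptyset\rangle\in\cH_F
\]
has real coefficients and depends only on $F$ as an abstract forest. It is the
tensor product of the corresponding vectors for the trees of $F$, and
$\psi_F(-s)=(-1)^N\psi_F(s)$.

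\subsubsection{Preliminary results}

We write $(f*g)(s)=\int_0^sf(s-s')g(s')\,\dd s'$. The first lemma says that, for
times up to a fixed fraction of its length, a path transmits with a positive
kernel, whatever is attached to its end.

\begin{lemma}\label{lem:path}
Let $\ell\geq2$. Let the tree $T$ consist of a path $v_1,\dots,v_\ell$, rooted
at $v_1$, and of a forest $F'$ whose roots are attached to $v_\ell$. Identify
the ideals of $T$ that contain $v_\ell$ with the ideals of $F'$. Then the
component of $\psi_T(s)$ on these ideals is $(k*\psi_{F'})(s)$, where $k$ is a
real function satisfying
\[
k(s)\geq2^{-\ell}\frac{s^{\ell-1}}{(\ell-1)!},\qquad0\leq s\leq\ell/8.
\]
\end{lemma}

\begin{proof}
For $0\leq j<\ell$ let $f_j(s)$ be the coefficient of $\{v_1,\dots,v_j\}$ in
$\psi_T(s)$, and put $k=f_{\ell-1}$. The component $\psi'$ in question solves
$\dot\psi'=K_{F'}\psi'+k|\emptyset\rangle$ with $\psi'(0)=0$, so
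$\psi'=k*\psi_{F'}$. Set $\varrho(s)=\langle\emptyset|\psi_{F'}(s)\rangle$, so
that $|\varrho|\leq1$. With $f_{-1}=0$,
\[
\dot f_j=f_{j-1}-f_{j+1}\quad(j<\ell-1),\qquad
\dot f_{\ell-1}=f_{\ell-2}-\varrho*k.
\]
We compare with the infinite path. Its generator $(K_\infty f)_j=f_{j-1}-f_{j+1}$
is skew-adjoint on square-summable sequences $(f_j)_{j\geq0}$. In terms of the
standard basis $(\delta_j)$ and of Bessel functions,
\[
\phi_j(s):=(\e^{sK_\infty}\delta_0)_j=J_j(2s)+J_{j+2}(2s)=\frac{(j+1)J_{j+1}(2s)}s.
\]
Extend $f$ by $f_{\ell+j}=\phi_j*k$ for $j\geq0$. Then $f(0)=\delta_0$ and
$\dot f=K_\infty f+((\phi_0-\varrho)*k)\,\delta_{\ell-1}$. Writing
$\phi=\phi_{\ell-1}$, Duhamel's formula gives
\begin{equation}\label{eq:volterra}
k=\phi+w*k,\qquad|w(s)|\leq2s.
\end{equation}
Here $w$ is the convolution of $\phi_0-\varrho$ with
$\langle\delta_{\ell-1},\e^{sK_\infty}\delta_{\ell-1}\rangle$.

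The positive zeros $z_n$ of $J_\ell$ satisfy $z_n>\ell$ and
$\sum_nz_n^{-2}=1/(4\ell+4)$, and the product formula for $J_\ell$ reads
\[
\phi(s)=\frac{s^{\ell-1}}{(\ell-1)!}\prod_n\Bigl(1-\frac{4s^2}{z_n^2}\Bigr);
\]
see~\cite[Chapter~XV]{Wat44}. For $0<s\leq\ell/8$ we have $4s^2/z_n^2\leq1/16$.
The product is therefore at least
$\exp(-\frac{16}{15}\frac{s^2}{\ell+1})\geq\e^{-\ell/60}$, and
\[
\frac{\dot\phi(s)}{\phi(s)}\geq\frac{\ell-1}s-\frac{32}{15}\,\frac s{\ell+1}\geq4-\frac4{15}>3.
\]
On this interval it follows that
$|w|*\phi\leq\phi\int_0^\infty2s\e^{-3s}\,\dd s=\frac29\phi$.
Iterating~\eqref{eq:volterra} gives $|k-\phi|\leq\frac27\phi$. Since
$\frac57\e^{-\ell/60}\geq2^{-\ell}$, the lemma follows.
\end{proof}

We next need a tree on which the growth fills a volume of order $\ell^d$ in a
time of order $\ell$. The vertices of the \emph{comb} $\cG$ are the pairs
$(y,i)$ with $1\leq i\leq d-1$, $y\in\{0,\dots,\ell-1\}^d$, and $y_k=0$ for
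$i<k<d$. Its root is $(0,1)$, and the parent of any other vertex $(y,i)$ is
\[
(y-e_d,i)\ \text{ if }y_d>0,\qquad(y-e_i,i)\ \text{ if }y_d=0<y_i,\qquad
(y,i-1)\ \text{ if }y_d=y_i=0.
\]
The vertices with $y_d=0$ form the \emph{base} $\cG_0$. Each $v\in\cG_0$ has at
most two children in the base. It also carries a \emph{tooth}, a path of
$\ell-1$ vertices in the direction $e_d$, whose first and last vertices we
denote by $v'$ and $\hat v$. Note that $|\cG_0|\leq d\ell^{d-1}$ and
$|\cG|\leq d\ell^d$.

\begin{lemma}\label{lem:comb}
There are $c_1>0$ and $\ell_0\geq4$, depending only on $d$, with the following
property. For $\ell\geq\ell_0$ there is a real unit vector $\chi\in\cH_\cG$,
supported on ideals with at least $c_1\ell^d$ elements, such that the real
function $g(s)=\langle\chi,\psi_\cG(s)\rangle$ satisfies
\[
\int_0^{\ell/16}g(s)^2\,\dd s\geq2^{-\ell}.
\]
\end{lemma}

\begin{proof}
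We use a positive commutator argument in $\cH_\cG$, with $\ell$ large. Write
$K=K_\cG$, $\psi=\psi_\cG$, $s_0=\ell/16$ and
$\langle A\rangle_s=\langle\psi(s),A\psi(s)\rangle$, so that
$\frac{\dd}{\dd s}\langle A\rangle_s=\langle[A,K]\rangle_s$. Set
\[
j_v=u_v+u_v^*,\qquad a_v=u_v^*u_v,\qquad\bar a_v=u_vu_v^*.
\]
Thus $a_v$ projects onto the ideals to which $v$ can be added, and $\bar a_v$
onto those from which it can be removed. For $v\neq w$, the operators
$u_v,u_v^*$ commute with $u_w,u_w^*$ unless one vertex is the parent of the
other. If $v$ is the parent of $w$, the only non-zero mixed products are
$u_wu_v$ and its adjoint. Call their sum $b_w$, and set $b_w=0$ for the root.
Then
\begin{equation}\label{eq:comm}
[n_v,K]=j_v,\qquad[j_v,K]=2(a_v-\bar a_v)+b_v-\sum_{w\text{ child of }v}b_w.
\end{equation}

\emph{The ends of the teeth.} If $p$ is the parent of $v$, then
$u_v=n_vu_vn_p$; for the root we read $n_p=1$. By~\eqref{eq:comm},
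$\frac{\dd}{\dd s}\|n_v\psi\|^2\leq2\|n_v\psi\|\,\|n_p\psi\|$, and so
$\|n_v\psi(s)\|\leq\int_0^s\|n_p\psi(s')\|\,\dd s'$. After $\ell$ iterations we
get $\|n_{\hat v}\psi(s)\|\leq s^\ell/\ell!\leq2^{-\ell}$ for $s\leq s_0$. Hence
\begin{equation}\label{eq:tops}
\sum_{v\in\cG_0}\langle n_{\hat v}\rangle_s\leq\ell^{-2},\qquad0\leq s\leq s_0.
\end{equation}

\emph{The commutator.} For an ideal $S$ of the base, let $\cJ_S$ be the sum of
the $j_v$ over $S$ and over the teeth carried by $S$. We have
$\langle\cJ_S\rangle_0=0$. Also $\|\cJ_S\|\leq3|S|$, because $\|j_v\|\leq1$ and
the sum of the $u_w$ over one tooth is a partial isometry. Along a tooth,
$\bar a_w$ equals the projection $a$ of the next vertex, while
$\bar a_{\hat v}=n_{\hat v}$. Summing~\eqref{eq:comm} therefore gives
\begin{equation}\label{eq:virial}
[\cJ_S,K]=\sum_{v\in S}\bigl(2a_v+2q_v-R_v-R_v^*-2n_{\hat v}\bigr).
\end{equation}
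Here $q_v=a_{v'}-\bar a_v$ is a projection, and $R_v=\sum_wu_wu_v$, where $w$
runs over the children of $v$ in $\cG_0\setminus S$. This sum has at most two
terms, and their ranges are orthogonal, so $\|R_v\|\leq\sqrt2$. Since
$R_v=q_vR_va_v$, the Cauchy--Schwarz inequality gives $R_v+R_v^*\leq a_v+2q_v$.

\emph{Filling of the base.} Let $S$ be the path from the root to $x\in\cG_0$.
Then $\sum_{v\in S}a_v=1-n_x$. Integrating~\eqref{eq:virial} and
using~\eqref{eq:tops}, we obtain
\[
\int_0^{s_0}(1-\langle n_x\rangle_s)\,\dd s\leq3|S|+1.
\]
Let $\cG_1$ be the set of base vertices $x=(y,d-1)$ with $|y|\leq\ell/200$. It
has at least $(\ell/(200d))^{d-1}$ elements. For each of them $|S|=|y|+d-1$, so
$3|S|+1\leq s_0/2$ and
\begin{equation}\label{eq:base}
\int_0^{s_0}\langle n_x\rangle_s\,\dd s\geq s_0/2,\qquad x\in\cG_1.
\end{equation}

\emph{Filling of the teeth.} Each $x\in\cG_1$ has a child $x^+$ in the base, and
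$j_x\leq a_x+\bar a_x\leq a_x+a_{x^+}$. Now take $S=\cG_0$. Then all $R_v$
vanish and $\cJ_S=[N,K]$. For $0\leq s\leq s_0$,
Relations~\eqref{eq:comm}--\eqref{eq:virial} give
\[
\sum_{x\in\cG_1}\langle n_x\rangle_s
\leq2\int_0^s\sum_{v\in\cG_0}\langle a_v\rangle_{s'}\,\dd s'
\leq\frac{\dd}{\dd s}\langle N\rangle_s+2s\ell^{-2}.
\]
Integrating once more and using~\eqref{eq:base}, we find
$\langle N\rangle_{s_0}\geq|\cG_1|s_0/2-1\geq2c_1\ell^d$ for some $c_1>0$
depending only on $d$.

Since $N\leq d\ell^d$, the projection of $\psi(s_0)$ onto the ideals with at
least $c_1\ell^d$ elements has norm at least $c_2=(c_1/d)^{1/2}$. Let $\chi$ be
this projection, normalized. Then $g(s_0)\geq c_2$ and
$|\dot g|\leq\|K|\emptyset\rangle\|=1$. Hence
$\int_0^{s_0}g^2\geq c_2^3/8\geq2^{-\ell}$.
\end{proof}

\subsubsection{The test states}

Fix $\ell\geq\ell_0$. Let $(\epsilon_x)_{x\in\ZZ^d}$ be independent and
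uniformly distributed on $\{e_1,e_2\}$. In each block
$Q_x=\ell x+\{0,\dots,\ell-1\}^d$ we place a \emph{unit}, made of the following
pieces.
\begin{itemize}
\item The \emph{trunk} has the vertices $(\ell x+k\epsilon_x,1)$,
$0\leq k<\ell$. The parent of the $k$-th one is $(\ell x+(k+1)\epsilon_x,1)$. We
call $(\ell x,1)$ the \emph{junction} of the unit and the vertex with $k=\ell-1$
its \emph{top}. The parent of the top is the junction of the unit
$x+\epsilon_x$.
\item The \emph{stem} has the vertices $(\ell x+ke_1,2)$, $0\leq k<\ell$. The
first one is a child of the junction, and each of the others is a child of the
preceding one.
\item Two copies of the comb occupy $d-1$ of the remaining layers each. They are
embedded by $y\mapsto\ell x+(\ell-1-y_1,y_2,\dots,y_d)$, and their roots are
children of the last vertex of the stem.
\end{itemize}
Translate the resulting infinite forest, together with the blocks, by an
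independent vector uniformly distributed on $\{0,\dots,\ell-1\}^d$. Label each
vertex of the forest by its parent, and all other vertices $\mathsf{off}$. This
defines a random label configuration $\xi$ with a translation-invariant law, in
which the label $\mathsf{root}$ does not occur.

Let $\zeta_\Lambda$ be the basis vector on $\Lambda$ with labels $\xi$ and
vanishing bits. We define $\nu^\ell\in\cSI$ by
$\nu^\ell_\Lambda=\EE\,|\zeta_\Lambda\rangle\langle\zeta_\Lambda|$.
By~\eqref{eq:u}, $H_\Lambda(\Phi)\zeta_\Lambda=0$ for every $\Lambda$, so
$\nu^\ell$ is $\tau_\Phi$-invariant. The state in the theorem is
\begin{equation}\label{eq:nu}
\nu=\sum_{\ell\geq\ell_0}2^{\ell_0-\ell-1}\nu^\ell.
\end{equation}

In each plane spanned by $e_1$ and $e_2$, the map $x\mapsto x+\epsilon_x$ defines
Scheidegger's drainage network~\cite{Sch67}. Let $h(x)$ be the number of points
whose orbit contains $x$, including $x$ itself. We need the well-known fact that
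\begin{equation}\label{eq:lambda}
\lambda:=\EE\log(2^{14}h(0))<\infty.
\end{equation}
To see this, note that the points reaching $0$ in exactly $n$ steps form an
interval on an antidiagonal. Its cardinality $L_n$ starts at $1$ and, until it
vanishes, has independent increments $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$. The probability that $L_n>0$ is thus $O(n^{-1/2})$.
If $L_n=0$, then $h(0)\leq n^2$, and~\eqref{eq:lambda} follows.

Given $\Lambda$, let $B$ be the set of $x$ whose translated block is at distance
at most $1$ from $\Lambda$. Let $F$ be the finite forest formed by the units
$x\in B$, where a top whose parent is not in $F$ becomes a root. The roots of $F$
lie outside $\Lambda$, and the labels of $F$ agree with $\xi$ on $\Lambda$.
Denote by $\Lambda^{(k)}$ the cube obtained by enlarging $\Lambda$ by $k$ sites
on every side. Then $F$ lies in $\Lambda^{(\ell)}$.

The state $\omega$ is faithful, so $(\omega_t)_\Lambda$ is invertible.

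\begin{lemma}\label{lem:log}
For all $t\in\RR$ and every realization of $\xi$,
\[
\langle\zeta_\Lambda,\log(\omega_t)_\Lambda\,\zeta_\Lambda\rangle
\geq|\Lambda^{(\ell+1)}|\log p_0+\log\langle\psi_F(t),\e^{\beta N}\psi_F(t)\rangle.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the configurations whose labels in
$\Lambda^{(\ell+1)}$ are those of $F$. It commutes with all terms of $\Phi$. On
its range, $u_v$ vanishes for the vertices in $\Lambda^{(\ell+1)}$ that are not
in $F$. For $v$ outside $\Lambda^{(\ell+1)}$, the operator $u_v$ is supported
outside $\Lambda^{(\ell)}$. Hence
$\tau_\Phi^t(\Pi D)=\Pi\,\e^{tK_F}D\e^{-tK_F}$ for every operator $D$ on the
bits in $\Lambda^{(\ell)}$.

Let $P$ be the projection onto the configurations whose bits in
$\Lambda^{(\ell)}\setminus\Lambda$ vanish. Let $0\leq A\in\fA_\Lambda$, and
write $\Pi A\Pi=\Pi A'$, where $A'\geq0$ acts on the bits in $\Lambda$. The
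projection $\Pi$ is conserved and commutes with the local density matrices of
$\omega$. Therefore
\[
\omega_t(A)\geq\omega_t(AP)\geq\omega_t(\Pi AP\Pi)=\omega(\Pi)\tr(P\sigma PA'),
\qquad\sigma=\e^{-tK_F}\sigma_0\,\e^{tK_F},
\]
where $\sigma_0\propto\e^{\beta N}$ is the density matrix of $\omega$ on the
bits in $\Lambda^{(\ell)}$.

The space $\cH_F$ is invariant under $\sigma$. Every non-empty ideal contains a
root, and the roots lie outside $\Lambda$, so $P\cH_F=\CC|\emptyset\rangle$. Thus
$|\emptyset\rangle$ is an eigenvector of the positive operator $P\sigma P$, and
$P\sigma P\geq\langle\emptyset|\sigma|\emptyset\rangle\,|\emptyset\rangle\langle\emptyset|$.
Moreover,
\[
\omega(\Pi)\langle\emptyset|\sigma|\emptyset\rangle
=\omega(\Pi)\langle\emptyset|\sigma_0|\emptyset\rangle\,\langle\psi_F(t),\e^{\beta N}\psi_F(t)\rangle
\geq p_0^{|\Lambda^{(\ell+1)}|}\langle\psi_F(t),\e^{\beta N}\psi_F(t)\rangle=:\eta.
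\]
Since $\langle\emptyset|A'|\emptyset\rangle=\langle\zeta_\Lambda,A\zeta_\Lambda\rangle$,
we have shown that
$(\omega_t)_\Lambda\geq\eta\,|\zeta_\Lambda\rangle\langle\zeta_\Lambda|$. Add
$\varepsilon>0$ to both sides, take logarithms and the expectation in
$\zeta_\Lambda$, and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:amplitude}
If $\ell=\lceil8|t|\rceil\geq\ell_0$, then
\[
\log\langle\psi_F(t),\e^{\beta N}\psi_F(t)\rangle
\geq\sum_{x\in B}\Bigl(2c_1\beta\ell^d-2\ell\log(2^{14}h(x))\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\psi_F(-t)=(-1)^N\psi_F(t)$, we may assume $t>0$. For $x\in B$, let $T_x$
be the subtree of $F$ formed by the top of the unit $x$ and all its descendants.
Let $B_x\subset B$ index its units, and put $h_x=|B_x|\leq h(x)$. Let
$\chi_x\in\cH_{T_x}$ be the unit vector in which all trunks and stems are
occupied and every comb is in the state $\chi$. Set
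$A_x(s)=\langle\chi_x,\psi_{T_x}(s)\rangle$. Applying Lemma~\ref{lem:path} to
the trunk and to the stem of $x$ gives
\begin{equation}\label{eq:recursion}
A_x=k_x*\Bigl((k'*g^2)\prod_{y\in B:\ y+\epsilon_y=x}A_y\Bigr),
\end{equation}
where $k_x$ and $k'$ obey the bound of that lemma. The two combs produce the
square $g^2$, so the sign of $g$ plays no role. By induction on $h_x$, all $A_x$
are non-negative on $[0,\ell/8]$.

Write $s=\ell/16+\ell\vartheta$ with $0\leq\vartheta\leq1/16$. We claim that
\begin{equation}\label{eq:hook}
A_x(s)\geq\prod_{y\in B_x}\Bigl(\frac{\vartheta^2}{16h_y}\Bigr)^\ell.
\end{equation}
By Lemmas~\ref{lem:path} and~\ref{lem:comb},
\[
(k'*g^2)(s)\geq4^{-\ell}\frac{(\ell\vartheta)^{\ell-1}}{(\ell-1)!}\geq4^{-\ell}\vartheta^\ell.
\]
Assume~\eqref{eq:hook} for the factors $A_y$ in~\eqref{eq:recursion}. The
function in the large parentheses is then at least $M\vartheta^n$, where
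\[
n=(2h_x-1)\ell,\qquad M=4^{-\ell}\prod_{y\in B_x\setminus\{x\}}(16h_y)^{-\ell}.
\]
Restricting the convolution with $k_x$ to $[\ell/16,s]$, we obtain
\[
A_x(s)\geq M\,2^{-\ell}\ell^\ell\frac{n!}{(n+\ell)!}\,\vartheta^{n+\ell}
\geq M\,(4h_x)^{-\ell}\vartheta^{2h_x\ell},
\]
which is~\eqref{eq:hook}.

At $s=t$ we have $1/32\leq\vartheta\leq1/16$, because
$(\ell-1)/8\leq t\leq\ell/8$ and $\ell\geq4$. Let $\chi_F$ be the tensor product
of the vectors $\chi_x$ over the trees of $F$. By~\eqref{eq:hook},
\[
\langle\chi_F,\psi_F(t)\rangle\geq\prod_{x\in B}(2^{14}h(x))^{-\ell}.
\]
The unit vector $\chi_F$ is supported on ideals with at least $2c_1\ell^d|B|$
elements. Hence
$\langle\psi_F(t),\e^{\beta N}\psi_F(t)\rangle\geq\e^{2c_1\beta\ell^d|B|}\langle\chi_F,\psi_F(t)\rangle^2$,
and the lemma follows.
\end{proof}

\subsubsection{Proof of Part~(i)}

For a state $\mu$, consider
\[
\Delta_\Lambda(\mu)=\frac{S(\mu_\Lambda|\omega_\Lambda)-S(\mu_\Lambda|(\omega_t)_\Lambda)}{|\Lambda|}
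=\frac{\mu\bigl(\log(\omega_t)_\Lambda-\log\omega_\Lambda\bigr)}{|\Lambda|},
\]
which is linear in $\mu$. Since
$\omega_\Lambda\zeta_\Lambda=p_0^{|\Lambda|}\zeta_\Lambda$,
Lemma~\ref{lem:log} gives, for every $\ell\geq\ell_0$,
\begin{equation}\label{eq:Delta}
\Delta_\Lambda(\nu^\ell)\geq\frac{|\Lambda^{(\ell+1)}\setminus\Lambda|}{|\Lambda|}\log p_0
+\frac1{|\Lambda|}\EE\log\langle\psi_F(t),\e^{\beta N}\psi_F(t)\rangle.
\end{equation}
The second term is non-negative. The first one tends to zero for fixed $\ell$,
and its modulus is at most $(2\ell+3)^d|\log p_0|$.

Now let $\ell=\lceil8|t|\rceil$. If the constant $C$ in the theorem is large
enough, then $\ell\geq\ell_0$ and $2\lambda\ell^{1-d}\leq c_1\beta$. The set $B$
is independent of $(\epsilon_x)$, and
$|\Lambda|\leq\ell^d|B|\leq|\Lambda^{(\ell)}|$. Lemma~\ref{lem:amplitude}
and~\eqref{eq:lambda} therefore yield
\begin{equation}\label{eq:gap}
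\liminf_{\{\Lambda\}}\Delta_\Lambda(\nu^\ell)\geq2c_1\beta-2\lambda\ell^{1-d}\geq c_1\beta.
\end{equation}
By~\eqref{eq:Delta} and dominated convergence, the total contribution of the
other terms of~\eqref{eq:nu} to $\Delta_\Lambda(\nu)$ has a non-negative lower
limit. Hence
\[
\liminf_{\{\Lambda\}}\Delta_\Lambda(\nu)\geq2^{\ell_0-\ell-1}c_1\beta>0.
\]
Since $\nu_t=\nu$, and $s(\nu|\omega)$ exists for the product state $\omega$,
this proves Part~(i).\qed

\subsubsection{Proof of Part~(ii)}

Suppose that $(\omega_t,H)$ is regular for some $H$. By~\eqref{eq:regular}, the
limit
\[
f(\mu)=-\Llim\frac1{|\Lambda|}\mu\bigl(\log(\omega_t)_\Lambda\bigr)=\mu(E_H)+P_H
\]
exists for all $\mu\in\cSI$ and is weak$^*$ continuous in $\mu$. With
$\ell=\lceil8|t|\rceil$, the bound~\eqref{eq:gap} says that
\begin{equation}\label{eq:f}
f(\nu^\ell)\leq-\log p_0-c_1\beta.
\end{equation}

For $L\geq3$ let $z$ be uniformly distributed on $\{0,\dots,L-1\}^d$ and
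independent of $\xi$. Change to $\mathsf{off}$ all labels at the sites $x$ such
that $x_i-z_i\in\{0,1\}$ modulo $L$ for some $i$. Define the vectors
$\zeta_\Lambda'$ and the state $\nu^{\ell,L}\in\cSI$ from the modified labels as
before. Then $\nu^{\ell,L}\to\nu^\ell$ in the weak$^*$ topology as $L\to\infty$.

Fix $L$. Every large $\Lambda$ contains a box $\Lambda'$, with
$|\Lambda\setminus\Lambda'|=o(|\Lambda|)$ uniformly in $z$, such that each bond
leaving $\Lambda'$ joins two sites of $\Lambda$ at which all labels are
$\mathsf{off}$. Let $P'$ be the projection onto the configurations that have the
modified labels in $\Lambda$ and vanishing bits in $\Lambda'$. The terms of
$\Phi$ that meet $\Lambda'$ annihilate the range of $P'$, and the others commute
with $P'$. Thus $\tau_\Phi^t(P')=P'$. By Jensen's inequality and
$|\zeta'_\Lambda\rangle\langle\zeta'_\Lambda|\leq P'$,
\[
\langle\zeta_\Lambda',\log(\omega_t)_\Lambda\,\zeta_\Lambda'\rangle
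\leq\log\omega_t(P')=\log\omega(P')\leq|\Lambda'|\log p_0.
\]
Hence $f(\nu^{\ell,L})\geq-\log p_0$ for every $L$. Together with~\eqref{eq:f},
this contradicts the continuity of $f$.

Every interaction in $\cB_{\mathrm b}$ has a pressure and a specific energy, and
so does $H(\beta\Psi|\Phi,t)$ by Lemma~\ref{lem:wgse}. For these families weak
Gibbsianity implies regularity, which gives the last assertion.\qed

\begin{thebibliography}{MYLZ25}

\bibitem[Bou15]{Bou15} G.~Bouch, \emph{Complex-time singularity and locality
estimates for quantum lattice systems}, J. Math. Phys. \textbf{56} (2015),
123303; arXiv:1011.1875.

\bibitem[BR81]{BR81} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and
Quantum Statistical Mechanics~II}, Springer, 1981.

\bibitem[EFHR02]{EFHR02} A.~C.~D.~van Enter, R.~Fern\'andez, F.~den Hollander and
F.~Redig, \emph{Possible loss and recovery of Gibbsianness during the stochastic
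evolution of Gibbs measures}, Commun. Math. Phys. \textbf{226} (2002), 101--130.

\bibitem[HHKL18]{HHKL18} J.~Haah, M.~B.~Hastings, R.~Kothari and G.~H.~Low,
\emph{Quantum algorithm for simulating real time evolution of lattice
Hamiltonians}, arXiv:1801.03922.

\bibitem[JPS26a]{JPS26a} V.~Jak\v si\'c, C.-A.~Pillet and A.~Szczepanek,
\emph{Approach to equilibrium in translation-invariant quantum systems:
structural results~II}, arXiv:2610.21475.

\bibitem[JPS26b]{JPS26b} V.~Jak\v si\'c, C.-A.~Pillet and A.~Szczepanek,
\emph{Dynamical conservation laws in quantum spin systems}, arXiv:2610.21489.

\bibitem[JPT24]{JPT24} V.~Jak\v si\'c, C.-A.~Pillet and C.~Tauber,
\emph{Approach to equilibrium in translation-invariant quantum systems: some
structural results}, Ann. Henri Poincar\'e \textbf{25} (2024), 715--749;
arXiv:2204.00440.

\bibitem[Kuw16]{Kuw16} T.~Kuwahara, \emph{Exponential bound on information
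spreading induced by quantum many-body dynamics with long-range interactions},
New J. Phys. \textbf{18} (2016), 053034; arXiv:1509.00521.

\bibitem[LR68]{LR68} O.~E.~Lanford and D.~W.~Robinson, \emph{Statistical
mechanics of quantum spin systems~III}, Commun. Math. Phys. \textbf{9} (1968),
327--338.

\bibitem[MYLZ25]{MYLZ25} B.~T.~McDonough, C.~Yin, A.~Lucas and C.~Zhang,
\emph{Lieb--Robinson bounds with exponential-in-volume tails}, arXiv:2502.02652.

\bibitem[NSY19]{NSY19} B.~Nachtergaele, R.~Sims and A.~Young,
\emph{Quasi-locality bounds for quantum lattice systems.~I}, J. Math. Phys.
\textbf{60} (2019), 061101.

\bibitem[Pet26]{Pet26} L.~Pettinari, \emph{A finite-range, translation-invariant
counterexample to weak Gibbsianity}, arXiv:2610.41871.

\bibitem[Sch67]{Sch67} A.~E.~Scheidegger, \emph{A stochastic model for drainage
patterns into an intramontane trench}, Bull. Int. Assoc. Sci. Hydrol.
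\textbf{12} (1967), 15--20.

\bibitem[Szc26]{Szc26} A.~Szczepanek, \emph{On the regularity of transported
interactions in quantum lattice spin systems}, arXiv:2612.44656.

\bibitem[Wat44]{Wat44} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[Wes26]{Wes26} M.~Wesle, \emph{A counterexample to the weak Gibbs and
regularity conjectures}, arXiv:2611.06617.

\end{thebibliography}
\end{document}
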